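# Pion Pressure in a Magnetic Field at Three Loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** The pressure of two-flavor QCD in a constant magnetic field $H$ is known in chiral perturbation theory to two loops. We derive the renormalized three-loop contribution for arbitrary ratios of pion mass, temperature and field. It consists of one-loop functions and a single coordinate-space integral, and its order-$p^6$ couplings are those of the pion mass and polarizabilities. In the chiral limit the pion-pion interaction first appears at this order. We show that its leading logarithm is repulsive for every $\epsilon=|qH|/T^2$, and we derive the weak-field series through $\epsilon^3$. The $\epsilon^{3/2}$ term receives no correction, the $\epsilon^2$ term is obtained explicitly, and a new term $\epsilon^{5/2}\ln\epsilon$ appears.

## 1 Introduction

At low temperature the thermodynamics of QCD is governed by pions and can be calculated in chiral perturbation theory (CHPT). Following early work on the vacuum in a magnetic field [1], Andersen obtained the two-loop thermal free energy [2]. Hofmann expressed it in coordinate space, discussed the sign of the interaction, and expanded the pressure in weak fields in the chiral limit [3]. Later studies of magnetic observables [4] and of the three-flavor vacuum [5] also stop at two loops. Ref. [6] is a recent review.

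At $H=0$ the three-loop pressure is due to Gerber and Leutwyler [7]; see also Ref. [8]. Its extension to $H\neq0$ was posed as an open problem in Ref. [3], and we know of no published solution. The question matters most in the chiral limit, where the two-loop pressure describes only free pions with a shifted mass.

Here we carry out this extension. We use the coordinate-space approach of Refs. [3,7]. The weak-field analysis also uses Matsubara modes in position space, as in Ref. [9], and the usual separation of the static mode [10]. The calculation is analytic. We do not evaluate the general integral numerically, and one constant at order $\epsilon^{5/2}$ is left as an explicit integral.

Section 2 presents the free energy density. Section 3 discusses the sign of the interaction, Section 4 gives the weak-field series, and Section 5 concludes. The derivations are in Appendices A and B.

## 2 Chiral Perturbation Theory Evaluation

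### 2.1 Preliminaries

We work in Euclidean space with $m_u=m_d$ and a classical external field. The tree-level mass and decay constant are $M$ and $F$. The quantities $M^2$, $T^2$ and $B\equiv|qH|$ all count as order $p^2$.

With the Schwinger phase removed, the charged propagator is [3]

$$
\Delta(x)=\int_0^\infty\!\frac{dt\,e^{-M^2t}}{(4\pi t)^{d/2}}\frac{Bt}{\sinh Bt}\exp\Big[-\frac{x_\parallel^2}{4t}-\frac{Bx_\perp^2}{4\tanh Bt}\Big],\qquad
G(x)=\sum_{k\in\mathbb Z}\Delta(\vec x,x_4+k/T), \tag{2.1}
$$

where $x_\perp=(x_1,x_2)$. It satisfies

$$
(-\Box+M^2+\xi)\,G=\delta(x),\qquad \xi=\tfrac14B^2x_\perp^2 . \tag{2.2}
$$

Its thermal part is $\bar G=G-\Delta$. Setting $B=0$ gives the neutral propagator $G_0$ and its thermal part $\bar G_0$.

The couplings of ${\cal L}^4_{eff}$ are those of Ref. [11], renormalized at the scale $\mu$. We abbreviate

$$
L_i=16\pi^2l_i^r,\qquad \bar l_\Delta=\bar l_6-\bar l_5,\qquad \kappa=4l_5-2l_6=\frac{\bar l_\Delta}{48\pi^2},\qquad L_M=\ln\frac{M^2}{\mu^2}.
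$$

Five combinations of couplings from ${\cal L}^6_{eff}$ enter. One is the mass coupling $r_M$ [12]. The others are the constants $a_1$ and $b$ of $\gamma\gamma\to\pi^0\pi^0$ [13] and $\gamma\gamma\to\pi^+\pi^-$ [14], which we call $a_0,b_0$ and $a_+,b_+$.

We write $c$ and $c_{\mu\nu}$ for the renormalized values of $G(0)$ and $\partial_\mu\partial_\nu G(0)$:

$$
\begin{aligned}
c&=\bar G(0)+c_{vac},\qquad c_{vac}=\frac{M^2L_M}{16\pi^2}+\frac{B}{16\pi^2}\int_0^\infty\frac{dt}{t}e^{-M^2t/B}\Big(\frac1{\sinh t}-\frac1t\Big),\\
c_{\mu\nu}&=\partial_\mu\partial_\nu\bar G(0)+\tfrac14M^2c_{vac}\,\delta_{\mu\nu}+V\big(\delta^\perp_{\mu\nu}-\tfrac12\delta_{\mu\nu}\big),\\
V&=\frac{B^2(1+L_M)}{96\pi^2}-\frac{B^2}{32\pi^2}\int_0^\infty\frac{dt}{t^3}e^{-M^2t/B}\Big[\frac{t(t\coth t-1)}{\sinh t}-\frac{t^2}3\Big].
\end{aligned}\tag{2.3}
$$

We also set $c_2=-\partial c/\partial M^2$ and $c_\perp=c_{11}+c_{22}$. The neutral quantities $n,n_{\mu\nu},n_2,n_\perp$ are the same expressions at $B=0$.

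Finally, ${\rm Pf}\!\int$ denotes the Hadamard finite part of an integral over $\mathbb R^3\times S^1$. One removes the ball $|x|<r_0$, expands for $r_0\to0$ in powers of $r_0$ and $\ln(r_0/\ell)$, and keeps the constant term. We choose

$$
\ell=2e^{1-\gamma_E}/\mu . \tag{2.4}
$$

### 2.2 Free Energy Density at Order $p^8$

The contributions through order $p^6$ are given in Refs. [2,3]. We keep them expanded in terms of $M$ and $F$. Appendix A shows that the next contribution is

$$
\boxed{\begin{aligned}
F^4z^{[8]}={}&-\tfrac12\,{\rm Pf}\!\!\int\! d^4x\,W+M^2\Big(\frac{c^3}6+\frac{c^2n}2+\frac{cn^2}8+\frac{n^3}{48}\Big)-\tfrac12\Sigma_+^2c_2-\tfrac14\Sigma_0^2n_2\\
&-Q(\alpha)-\alpha_5B^2c^2+k_1M^6\big(c+\tfrac12n\big)+M^2B^2\big(k_2c+\tfrac12k_3n\big)\\
&+k_4B^2\big(c_\perp-\tfrac12M^2c\big)+\tfrac12k_5B^2\big(n_\perp-\tfrac12M^2n\big),
\end{aligned}}\tag{2.5}
$$

up to a temperature-independent polynomial in $M^2$ and $B^2$. The integrand is

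$$
\begin{gathered}
W=Y_-^2+2Y_+Y_0+\tfrac43M^2\xi\,G^4+\tfrac1{24}M^4(2G^4+G_0^4),\\
Y_\pm=(\partial G)^2+\big(\tfrac12M^2\pm\xi\big)G^2,\qquad Y_0=(\partial G_0)^2+\tfrac12M^2G_0^2 .
\end{gathered}\tag{2.6}
$$

The one-loop mass insertions and the quadratic form are

$$
\Sigma_+=\tfrac12M^2n+2l_3^rM^4+\kappa B^2,\qquad \Sigma_0=M^2\big(c-\tfrac12n\big)+2l_3^rM^4, \tag{2.7}
$$

$$
Q(\alpha)=\alpha_1(2c_{\mu\nu}^2+n_{\mu\nu}^2)+\alpha_2(c_{\mu\nu}^2+2c_{\mu\nu}n_{\mu\nu})+M^4\big[\alpha_3(2c^2+n^2)+\alpha_4(c^2+2cn)\big]. \tag{2.8}
$$

The coefficients are

$$
\begin{gathered}
\alpha_1=2l_1^r+2l_2^r+\frac1{32\pi^2},\qquad \alpha_2=2l_2^r+\frac5{144\pi^2},\qquad \alpha_3=l_1^r+l_2^r+l_3^r,\\
\alpha_4=2l_1^r-\frac1{72\pi^2},\qquad \alpha_5=\frac{\bar l_1-\bar l_2+\bar l_\Delta}{48\pi^2},
\end{gathered}\tag{2.9}
$$

$$
\begin{aligned}
(4\pi)^4k_1&=(4\pi)^4r_M^r+L_1+2L_2+\tfrac{107}{32},\\
(4\pi)^4k_2&=\tfrac12a_+^r+4b_+^r-\tfrac16(2L_1+3L_2)-\tfrac{415}{108},& (4\pi)^4k_4&=8b_+^r-\tfrac{1751}{1296},\\
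(4\pi)^4k_3&=\tfrac12a_0^r+4b_0^r-\tfrac13L_2+\tfrac1{108},& (4\pi)^4k_5&=8b_0^r+\tfrac{20}{81}.
\end{aligned}\tag{2.10}
$$

The result passes three checks, described in Appendix A:

- At $B=0$ it reproduces the known three-loop graphs [7,8].
- All nonlocal divergences cancel.
- The remaining divergences reproduce the running of $a_+,a_0,b_+,b_0$ found in the two-loop calculations of $\gamma\gamma\to\pi\pi$ [13,14].

## 3 Pressure: Sign of the Pion-Pion Interaction

The three-loop pressure is

$$
P^{[8]}=z^{[8]}\big|_{T=0}-z^{[8]}, \tag{3.1}
$$

so the polynomial omitted from Eq. (2.5) drops out. Terms linear in $\bar G$ or $\bar G_0$ describe independent pions dressed at zero temperature. As in Ref. [3], we define the interaction pressure $P_{int}$ as the sum of the terms of higher degree.

At two loops $P_{int}$ vanishes for $M=0$. At three loops it does not. Fix $\epsilon=B/T^2$, set $M=0$ and choose $\mu=T$. By dimensional analysis, each term is then $T^8/F^4$ times a function of $\epsilon$, possibly multiplied by running couplings. The only running couplings in $P_{int}$ are $\alpha_1$ and $\alpha_2$. They obey

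$$
\mu\,\frac{d\alpha_1}{d\mu}=-\frac1{8\pi^2},\qquad \mu\,\frac{d\alpha_2}{d\mu}=-\frac1{12\pi^2}.
$$

With $\bar G_{\mu\nu}=\partial_\mu\partial_\nu\bar G(0)$ and any fixed scale $\Lambda$, it follows that

$$
P_{int}=\frac{\ln(\Lambda/T)}{24\pi^2F^4}\Big[8\,\bar G_{\mu\nu}^2+4\,\bar G_{\mu\nu}\bar G_{0\mu\nu}+3\,\bar G_{0\mu\nu}^2\Big]+\frac{T^8}{F^4}f(\epsilon), \tag{3.2}
$$

where $f$ has no further dependence on $T$. Since $\bar G_{0\mu\nu}^2=\pi^4T^8/675$, the bracket equals

$$
8\big(\bar G_{\mu\nu}+\tfrac14\bar G_{0\mu\nu}\big)^2+\frac{\pi^4T^8}{270}>0 .
$$

For each fixed $\epsilon$, the interaction is therefore repulsive at sufficiently low temperature. As $\epsilon\to\infty$ the charged pions freeze out, and the coefficient of the logarithm tends to one fifth of its zero-field value.

## 4 Pressure in Weak Magnetic Fields in the Chiral Limit

Define

$$
\sigma_1=\frac{(2^{-1/2}-1)\zeta(\frac12)}{4\pi}\approx0.03404,\qquad \sigma_3=\frac{(1-\sqrt2)\zeta(-\frac12)}{2\pi}\approx0.01370 .
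$$

These are the numbers $|I_{1/2}|/8\pi^{3/2}$ and $|I_{3/2}|/8\pi^{3/2}$ of Ref. [3]. The one- and two-loop terms are

$$
\begin{aligned}
P^{[4]}&=T^4\Big[\frac{\pi^2}{30}-\sigma_3\epsilon^{3/2}-\frac{\epsilon^2\ln\epsilon}{96\pi^2}+0.0058116\,\epsilon^2+{\cal O}(\epsilon^4)\Big],\\
P^{[6]}&=-\frac{\kappa T^6}{F^2}\Big[\frac{\epsilon^2}{12}-\sigma_1\epsilon^{5/2}+\frac{\ln2}{16\pi^2}\epsilon^3+{\cal O}(\epsilon^4)\Big].
\end{aligned}\tag{4.1}
$$

The second line is $-\kappa B^2\bar G(0)/F^2$, as follows from the free energy of Ref. [3]. The corresponding series printed in that preprint is smaller by a factor $4\pi$.

Appendix B gives the three-loop term

$$
\boxed{P^{[8]}=\frac{T^8}{F^4}\Big[\frac{\pi^2}{1080}\ln\frac{\Lambda_p}T+C_2\,\epsilon^2-\frac{\sigma_1}{240\pi^2}\,\epsilon^{5/2}\ln\epsilon+C_{5/2}\,\epsilon^{5/2}+C_3\,\epsilon^3+{\cal O}(\epsilon^{7/2})\Big].}\tag{4.2}
$$

The first term, with its scale $\Lambda_p$, is the zero-field result of Ref. [7]. In terms of $L=\ln(4\pi T/\mu)-\gamma_E-\frac14$, the new coefficients are

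$$
\begin{aligned}
C_2&=\frac{\frac12L^2+\frac{49}{120}L-{\cal C}}{2592\pi^2}-\frac{l_1^r+2l_2^r}{270}L+\frac{\alpha_5}{144}+\frac{2b_+^r+b_0^r}{2880\pi^2},\\
C_{5/2}&=\frac{\cal S}2-\frac{\sigma_1\alpha_5}6+\frac{\sigma_1}{240\pi^2}\Big[2\ln4\pi+\gamma_E+12\zeta'(-1)-\frac{11}4\Big],\\
C_3&=\sigma_1^2\alpha_5+\frac38\sigma_3^2\Big[4l_1^r+6l_2^r-\frac{L+\frac34}{3\pi^2}\Big].
\end{aligned}\tag{4.3}
$$

Here ${\cal C}\approx3.635$ is given by Eq. (B.12), and ${\cal S}$ is the pure number defined in Eq. (B.14). Each coefficient is independent of $\mu$; for $C_2$ this uses Eq. (A.15).

There is no $\epsilon^{3/2}$ term in Eq. (4.2). The leading field dependence of the pressure thus keeps its free-gas coefficient through three loops. The term $\epsilon^{5/2}\ln\epsilon$ has no lower-order counterpart and involves no coupling other than $F$.

To estimate the size of the correction we take the inputs of Refs. [13,14]:

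$$
\bar l_1=-0.4\pm0.6,\quad \bar l_2=4.3\pm0.1,\quad \bar l_\Delta=3.0\pm0.3,\quad b_+^r=0.4\pm0.4,\quad b_0^r=3\pm1 .
$$

The last two are resonance estimates at $\mu=770$ MeV. At $T=100$ MeV, with errors added in quadrature, $2592\pi^2C_2=-0.9\pm1.2$. For $F=85.6$ MeV, the three-loop $\epsilon^2$ term is then $(10\pm12)\%$ of the two-loop one. It is small because ${\cal C}$ largely cancels against the polarizability couplings.

## 5 Conclusions

Equations (2.5) and (3.1) extend the pion pressure in a magnetic field from two to three loops, for all ratios of $M^2$, $T^2$ and $|qH|$. Every coupling in the result already occurs in pion scattering, the pion mass or the polarizabilities.

In the chiral limit this gives the first nonvanishing interaction term. Its leading logarithm is repulsive, and its weak-field series is Eq. (4.2). A quantitative study at the physical pion mass now requires only the numerical integration of Eq. (2.6).

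## Appendix A: Free Energy Density at Three Loops

### A.1 Evaluation of the graphs

In A.1 and A.2 all couplings and values at the origin are unrenormalized. We use dimensional regularization, in which $\delta(0)$ and its derivatives vanish.

Parametrize the O(4) unit vector by

$$
U^1+iU^2=\sqrt2\,\phi/F,\qquad U^0+iU^3=\sqrt{1-2\rho/F^2}\;e^{i\pi_0/F},\qquad \rho=\phi^*\phi ,
$$

and set $F=1$. The quartic and sextic vertices of ${\cal L}^2_{eff}$ are

$$
\begin{aligned}
V_4&=\tfrac12\big[(\partial\rho)^2+M^2\rho^2\big]-\rho\,O-\tfrac1{24}M^2\pi_0^4,\qquad O=(\partial\pi_0)^2+\tfrac12M^2\pi_0^2,\\
V_6&=\rho(\partial\rho)^2+M^2\big(\tfrac12\rho^3-\tfrac14\rho^2\pi_0^2+\tfrac1{24}\rho\pi_0^4+\tfrac1{720}\pi_0^6\big).
\end{aligned}
$$

The $l_4$ term of Ref. [11] vanishes for constant quark masses. The $l_5$ and $l_6$ terms are exactly quadratic in $U^1,U^2$. After a partial integration, and up to constants,

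$$
{\cal L}^4_{eff}=-l_1(D_\mu U\cdot D_\mu U)^2-l_2(D_\mu U\cdot D_\nu U)^2-l_3M^4(U^0)^2+\kappa B^2\rho .
$$

Anomalous vertices contain an odd number of pions, and the one-pion vertex vanishes in a purely magnetic field. They therefore first contribute at order $p^{10}$.

**Graphs with one vertex.** We have $\langle\phi^*D_\mu\phi\rangle=0$ and $c_{\mu\mu}=M^2c$. The symmetric part of $\langle D_\mu\phi\,(D_\nu\phi)^*\rangle$ is $-c_{\mu\nu}$, and its antisymmetric part has the transverse components $\pm iBc/2$. Wick's theorem gives

$$
\langle V_6\rangle=M^2\big(-c^3-\tfrac12c^2n+\tfrac18cn^2+\tfrac1{48}n^3\big). \tag{A.1}
$$

The quartic part of ${\cal L}^4_{eff}$ gives

$$
\begin{aligned}
&-l_1\big[4c_{\mu\nu}^2+2n_{\mu\nu}^2+2B^2c^2+M^4(2c+n)^2\big]-l_3M^4(2cn+n^2)\\
&-l_2\big[6c_{\mu\nu}^2+4c_{\mu\nu}n_{\mu\nu}+2n_{\mu\nu}^2-B^2c^2+M^4(2c^2+n^2)\big].
\end{aligned}\tag{A.2}
$$

Only the quadratic part of ${\cal L}^6_{eff}$ is needed. By commuting derivatives and using $D^2=M^2$, each operator reduces to $M^6$, $M^2B^2$ or $B^2D_\perp^2$. In the normalization of Refs. [12–14], these terms shift the squared mass by $r_MM^6+B^2(\frac12a_1M^2-8b\,p_\perp^2)/(4\pi)^4$. They contribute

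$$
r_MM^6\big(c+\tfrac12n\big)+\frac{B^2}{(4\pi)^4}\Big[\tfrac12M^2\big(a_+c+\tfrac12a_0n\big)+8b_+c_\perp+4b_0n_\perp\Big]. \tag{A.3}
$$

**Two vertices joined by two lines.** Contract one pair of fields in $V_4$ and add the quadratic part of ${\cal L}^4_{eff}$. The result is

$$
c\big(|D\phi|^2+M^2\rho\big)-c\big[(\partial\pi_0)^2+M^2\pi_0^2\big]+\Sigma_+\rho+\tfrac12\Sigma_0\pi_0^2 .
$$

This shifts the squared masses by $\Sigma_+/(1+c)$ and $\Sigma_0/(1-2c)$. The second-order change of the one-loop free energy is

$$
-\Sigma_+c^2+\Sigma_0cn-\tfrac12\Sigma_+^2c_2-\tfrac14\Sigma_0^2n_2 . \tag{A.4}
$$

**Two vertices joined by four lines.** This graph is $-\frac12\int\langle{:}V_4{:}\,{:}V_4{:}\rangle$. The three terms of $V_4$ do not mix. The neutral term contributes $M^4\int G_0^4/24$ to the integral.

Up to a total derivative, the charged vertex can be written in the Dyson–Maleev-type form $\frac12(E_1+E_2)$, with

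$$
E_1=\phi^{*2}(D\phi)^2,\qquad E_2=\rho\,\phi\,\big[(M^2-D^2)\phi\big]^* .
$$

On the full propagator, $D_\mu$ acts as $\partial_\mu+iv_\mu$ on $G$, where $v^2=\xi$ and $v\cdot\partial G=0$. The Schwinger phases cancel between oppositely directed lines. Hence

$$
\langle{:}E_1{:}\,{:}E_1{:}\rangle=4\big[(\partial G)^2-\xi G^2\big]^2 .
$$

The wave operator in $E_2$ turns one line into a delta function. This gives $\int\langle{:}E_1{:}\,{:}E_2{:}\rangle=-4M^2c^3$ and $\int\langle{:}E_2{:}\,{:}E_2{:}\rangle=0$.

For the mixed vertex, put $K=M^2-\Box$, so that $O=-\frac12K(\pi_0^2)+\pi_0K\pi_0$. Then

$$
\langle{:}O{:}\,{:}O{:}\rangle=\tfrac12K^2(G_0^2)-2nK\delta-n\Box\delta .
$$

The last two terms cancel when integrated against $G^2$. In the first term we integrate by parts and use $K(G^2)=-2Y_++2c\,\delta$ and $K(G_0^2)=-2Y_0+2n\,\delta$. Altogether,

$$
\int\langle{:}V_4{:}\,{:}V_4{:}\rangle=\int\Big\{\big[(\partial G)^2-\xi G^2\big]^2+2Y_+Y_0+\tfrac1{24}M^4G_0^4\Big\}-M^2(2c^3+c^2n+cn^2). \tag{A.5}
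$$

Equation (2.2) and $\int\partial\cdot(G^3\partial G)=0$ imply

$$
\int\big[G^2(\partial G)^2+\tfrac13(M^2+\xi)G^4\big]=\tfrac13c^3 .
$$

The integral on the right of Eq. (A.5) therefore equals $\int W-\frac13M^2c^3$.

**Sum.** With $\alpha^b=(2l_1+2l_2,\;2l_2,\;l_1+l_2+l_3,\;2l_1)$, the graphs add up to

$$
\begin{aligned}
z^{[8]}={}&-\tfrac12\!\int\! d^dx\,W+M^2\Big(\frac{c^3}6+\frac{c^2n}2+\frac{cn^2}8+\frac{n^3}{48}\Big)-\tfrac12\Sigma_+^2c_2-\tfrac14\Sigma_0^2n_2\\
&-Q(\alpha^b)-\alpha_5B^2c^2+\text{(A.3)}+\text{tree graph}.
\end{aligned}\tag{A.6}
$$

At $B=0$, the terms without higher-order couplings become

$$
-\tfrac32\!\int(\partial G_0)^4+\tfrac1{16}M^4\!\int G_0^4+\tfrac5{16}M^2n^3-\tfrac3{16}M^4n^2n_2 .
$$

These are the coefficients in Eq. (A.7) of Ref. [8] for O(4).

### A.2 Short-distance singularities

Put $\omega=4-d$, $\nu=d-2$ and $\Omega=2\pi^{d/2}/\Gamma(d/2)$. Near the origin $G=S+R$, where $R=c+\frac12c_{\mu\nu}x_\mu x_\nu+\dots$ is analytic. Likewise $G_0=S_0+R_0$. Equation (2.2) gives

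$$
\Omega S=|x|^{-\nu}\Big[\frac1\nu+\frac{M^2x^2}{2\nu\omega}+\frac{M^4x^4}{8\nu\omega(2+\omega)}+\frac{B^2x^2}{24\nu\omega}\Big(x_\perp^2-\frac{x^2}{2+\omega}\Big)+\dots\Big]. \tag{A.7}
$$

It also fixes the spherical average of $R$. With $\hat c_\perp=c_\perp-2M^2c/d$ and $j=(M^4+B^2)/[8d(d+2)]$,

$$
\langle R\rangle=c\Big(1+\frac{M^2x^2}{2d}+jx^4\Big)+\frac{x^6}{6(d+4)}\Big[M^2c\Big(j+\frac{B^2}{4d^2}\Big)+\frac{B^2\hat c_\perp}{4d(d+2)}\Big]+\dots \tag{A.8}
$$

Expand $W$ inside the ball $|x|<\ell$. Each order in $|x|$ tends to its four-dimensional finite part, except for the order that becomes $|x|^{-4}$. That order has vanishing finite part over the ball and must be kept separately.

Write its term with $k$ singular factors as $\Omega^{-k}u_k|x|^{-4+k\omega}$. Power counting allows $k=2,3,4$, and $u_4$ is a polynomial in $M^2$ and $B^2$. Up to this polynomial,

$$
-\tfrac12\!\int d^dx\,W=-\tfrac12{\rm Pf}\!\!\int\! W+4\lambda\langle u_2\rangle-16\,\omega\lambda^2\langle u_3\rangle+{\cal O}(\omega),\qquad \lambda=-\frac{\ell^\omega}{8\Omega\omega}. \tag{A.9}
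$$

With the choice (2.4), $\lambda$ equals the standard CHPT pole term up to a factor $1+{\cal O}(\omega^2)$. A common factor of this kind for each loop does not change minimally subtracted results.

The averages follow from Eqs. (A.7) and (A.8), together with the second and fourth moments of a unit vector. For two singular factors, the terms in $B^2c^2$ cancel between $Y_-^2$ and $2Y_+Y_0$. One finds $\langle u_2\rangle=Q(q)$, with

$$
q_1=\frac2d,\quad q_2=\frac8{d(d+2)},\quad q_3=\frac1d-\frac1\nu+\frac3{4\nu^2},\quad q_4=\frac4{d(d+2)}-\frac4{d\nu}+\frac1{\nu^2}. \tag{A.10}
$$

The part of $W$ with three singular factors is

$$
2Y_-\delta Y_-+2Y_0\delta Y_++2Y_+\delta Y_0+\tfrac{16}3M^2\xi S^3R+\tfrac16M^4(2S^3R+S_0^3R_0).
$$

Here the $Y$'s are evaluated on the singular parts, $\delta Y_\pm=2\partial S\cdot\partial R+(M^2\pm2\xi)SR$, and $\delta Y_0$ is the neutral analogue. Its average at order $|x|^{-4}$ is

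$$
\langle u_3\rangle=v_MM^6(2c+n)+\frac{M^2B^2}{2d}(v_+c+v_0n)+\frac{2B^2}{d(d+2)}(\tau_+\hat c_\perp+\tau_0\hat n_\perp),
$$

where

$$
\begin{gathered}
\omega v_M=\tfrac1{32}-\tfrac{19}{192}\omega-\tfrac{145}{3072}\omega^2+{\cal O}(\omega^3),\qquad v_+=\tfrac{23}{12}+\tfrac{49}{32}\omega+{\cal O}(\omega^2),\qquad v_0={\cal O}(\omega^2),\\
\tau_+=\frac{8+\omega}{3\nu\omega}+\frac1{\nu^2}-\frac1{d+4},\qquad \tau_0=\frac{2+\omega}{3\nu\omega}-\frac1{\nu^2}.
\end{gathered}\tag{A.11}
$$

### A.3 Renormalization

Insert $l_i=l_i^r+\gamma_i\lambda$, with $(\gamma_1,\gamma_2,\gamma_3)=(\frac13,\frac23,-\frac12)$. Substitute also

$$
c\to c+2M^2\lambda,\qquad c_2\to c_2-2\lambda,\qquad c_{\mu\nu}\to c_{\mu\nu}+\lambda\Big[\frac{2M^4}d\delta_{\mu\nu}+\frac{B^2}3\Big(\delta^\perp_{\mu\nu}-\frac2d\delta_{\mu\nu}\Big)\Big],
$$

and similarly for the neutral quantities. Expanding Eq. (2.1) at small $t$ shows that the new quantities tend to those of Eq. (2.3). The insertions $\Sigma_+$ and $\Sigma_0$ are finite.

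**Quadratic terms.** By Eq. (A.9), $\alpha_i^b$ is replaced by $A_i=\alpha_i^b-4\lambda q_i$. The coefficients $A_1$ and $A_2$ are finite. The poles of $A_3$ and $A_4$ contribute

$$
-\lambda M^4\big(\tfrac52c^2+2cn+\tfrac34n^2\big).
$$

The cubic term of Eq. (A.6) contributes $\lambda M^4(2c^2+\frac52cn+\frac38n^2)$. The $\Sigma^2$ terms contribute $\lambda M^4(\frac12c^2-\frac12cn+\frac38n^2)$. These three expressions add up to zero. The finite parts of the $A_i$ are the $\alpha_i$ of Eq. (2.9).

**Linear terms.** In addition to Eq. (A.3), the coefficients $k_i$ receive the contributions

$$
\begin{aligned}
\delta k_1&=-8\lambda\big[(A_1+A_2)/d+A_3+A_4\big]-32\,\omega\lambda^2v_M+\text{pure poles},\\
\delta k_4&=-\tfrac23\lambda(2A_1+A_2)-\frac{32\,\omega\lambda^2\tau_+}{d(d+2)},\qquad \delta k_5=-\tfrac43\lambda A_2-\frac{64\,\omega\lambda^2\tau_0}{d(d+2)},\\
\delta k_2&=-4\lambda\alpha_5-\frac{8\omega\lambda^2v_+}d+\Big(\frac12-\frac2d\Big)\delta k_4,\qquad \delta k_3=2\lambda\kappa+\Big(\frac12-\frac2d\Big)\delta k_5 .
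\end{aligned}\tag{A.12}
$$

The factors $\frac12-\frac2d$ convert $\hat c_\perp$ into $c_\perp-\frac12M^2c$. The counterterms of ${\cal L}^6_{eff}$ subtract the poles minimally [15]. We may thus strip off the loop factor and set $\lambda=-1/(16\pi^2\omega)$. This gives

$$
(4\pi)^4\delta k_1=\text{poles}+L_1+2L_2+\tfrac{107}{32}, \tag{A.13}
$$

$$
\begin{aligned}
(4\pi)^4\delta k_2&=\tfrac1\omega\big[\tfrac43(\bar l_1-\bar l_2+\bar l_\Delta)-\tfrac{65}{18}\big]-\tfrac16(2L_1+3L_2)-\tfrac{415}{108},\\
(4\pi)^4\delta k_3&=\tfrac1\omega\big[\tfrac19-\tfrac23\bar l_\Delta\big]-\tfrac13L_2+\tfrac1{108},\\
(4\pi)^4\delta k_4&=-\tfrac{16}{9\omega^2}+\tfrac1\omega\big[\tfrac43(2L_1+3L_2)-\tfrac{53}{54}\big]-\tfrac{1751}{1296},\\
(4\pi)^4\delta k_5&=-\tfrac8{9\omega^2}+\tfrac1\omega\big[\tfrac83L_2+\tfrac4{27}\big]+\tfrac{20}{81}.
\end{aligned}\tag{A.14}
$$

Adding the finite parts to Eq. (A.3) yields Eq. (2.10), which completes the derivation of Eq. (2.5).

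The simple poles determine the running of the couplings. Terms containing an $l_i$ have weight one, and pure two-loop terms have weight two. With a dot denoting $\mu\,d/d\mu$,

$$
\begin{aligned}
\dot b_+^r&=-\tfrac16(2L_1+3L_2)+\tfrac{53}{216},& \dot a_+^r+8\dot b_+^r&=-\tfrac83\big(\bar l_1-\bar l_2+\bar l_\Delta-\tfrac{65}{12}\big),\\
\dot b_0^r&=-\tfrac13L_2-\tfrac1{27},& \dot a_0^r+8\dot b_0^r&=\tfrac49(3\bar l_\Delta-1).
\end{aligned}\tag{A.15}
$$

These are exactly the conditions for the polarizabilities in Eq. (7.3) of Ref. [13] and Eq. (6.3) of Ref. [14] to be independent of $\mu$.

## Appendix B: The Three-Loop Integral in Weak Magnetic Fields

### B.1 Separation of the static mode

We set $M=0$ and measure lengths in units of $1/(2\pi T)$. We write

$$
r=|\vec x|=|x|\sin\theta,\qquad \tau=x_4,\qquad y=\cos^2\theta,\qquad u=1/r .
$$

In these units $\ln\ell=L+\frac54$.

After the $\tau$ integration, every term of $W$ except the fully static one contains at least two nonzero Matsubara modes. Such terms decay like $e^{-2r}$, up to powers, uniformly as $B\to0$. They can therefore be expanded under the integral. The fully static term will be kept exact. By scaling, its finite part is of order $T^3B^{5/2}$, up to a logarithm.

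The nonzero modes of $G$ expand in powers of $B^2$. Half-integer powers come from the regular part of the static mode. On the field axis that mode is

$$
\frac{TB}{4\pi}\sum_{k\ge0}\frac{e^{-m_k|x_3|}}{m_k},\qquad m_k^2=(2k+1)B .
$$

Its expansion at small $x_3$, together with Eq. (2.2), gives

$$
\begin{gathered}
\eta\equiv G-G_0=c_s+\tfrac12c^s_{ij}x_ix_j+B^2E+\tfrac1{120}B^2c_sr^4+{\cal O}(B^{7/2}),\\
c_s=-\sigma_1T\sqrt B,\qquad c^s_{ij}=\tfrac14\sigma_3TB^{3/2}\,{\rm diag}(-1,-1,2).
\end{gathered}\tag{B.1}
$$

The terms of order $B^2$ and $B^{5/2}$ will enter only linearly, so we have averaged them over spatial directions. The function $E$ solves $\Box E=r^2G_0/6$. In terms of modes,

$$
G_0=\frac T{4\pi r}\sum_me^{im\tau-|m|r},\qquad E=-\frac T{96\pi}\sum_me^{im\tau-|m|r}f_{|m|}(r), \tag{B.2}
$$

with $f_0=-r^3/3$ and $f_m=1/m^3+r/m^2+2r^2/(3m)$ for $m>0$.

The terms of $W$ linear in the explicit $\xi$ equal $2\xi G^2[(\partial G_0)^2-(\partial G)^2]$, which is of order $B^{7/2}$. With $J_\mu=(\partial G_0)^2\partial_\mu G_0$, we obtain

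$$
W=3(\partial G_0)^4+8J\cdot\partial\eta+4(\partial G_0\cdot\partial\eta)^2+4(\partial G_0)^2(\partial\eta)^2+{\cal O}(B^{7/2}). \tag{B.3}
$$

The constant $c_s$ drops out of $\partial\eta$. Terms linear in the traceless tensor $c^s_{ij}$ average to zero, and $c^s_{ij}n_{ij}=0$. Hence $P^{[8]}$ has no terms of order $\epsilon^{1/2}$ or $\epsilon^{3/2}$. The vacuum term is of order $B^4$ times logarithms, and $\Sigma_+^2c_2$ is of order $B^{7/2}$.

We compute finite parts by inserting a factor $r^s$ and continuing to $s=0$. If $W_{-4}$ is the short-distance term of degree $-4$, including its logarithms, then

$$
{\rm Pf}_{\ell=1}\!\int W=\lim_{s\to0}\Big[\int r^sW-\int_{|x|<1}r^sW_{-4}\Big]. \tag{B.4}
$$

The required averages over the three-sphere are

$$
\langle y^k\sin^s\theta\rangle=g(s)\prod_{i=1}^k\frac{2i-1}{2i+2+s},\qquad 2^sg(s)=1+\frac s2+\Big(\frac{\pi^2}{24}-\frac14\Big)s^2+\dots \tag{B.5}
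$$

### B.2 Order $\epsilon^2$

Group the frequency triples in $J_\mu$ by the sum $N$ of their positive entries and the sum $-K$ of their negative entries. For $m=N-K\ge0$, such a group contributes

$$
(J_r,J_\tau)=\Big(\frac T{4\pi r}\Big)^3e^{im\tau-(N+K)r}\,(-{\cal A}_r,\;i{\cal A}_\tau).
$$

For $K>0$, the triples are permutations of $(k,N-k,-K)$ and $(N,-k,k-K)$. Summing over $k$, and writing $p_{NK}=\frac13(N^3-N)(2K+u)$, gives

$$
\begin{aligned}
{\cal A}_r&=p_{NK}+p_{KN}+(N+K)\big[4NKu+3(N+K)u^2+3u^3\big],\\
{\cal A}_\tau&=p_{NK}-p_{KN}+(N^2-K^2)u^2 .
\end{aligned}\tag{B.6}
$$

For $K=0$ all three entries are nonnegative, and

$$
{\cal A}_r=\tbinom{N+2}2\big[\tfrac16N(N-1)u+Nu^2+u^3\big],\qquad {\cal A}_\tau=\tbinom{N+2}2\big[\tfrac16N(N-1)u+\tfrac13Nu^2\big].
$$

The term $N=0$ is fully static. The others give

$$
\int r^s\,8J\cdot\partial E=-\frac{T^4}{96\pi^2}I(s),\qquad I(s)=\sum_{N\ge1}\int_0^\infty dr\,r^s\Phi_N,
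$$

$$
\Phi_N=e^{-2Nr}\sum_{m=0}^N(2-\delta_{m0})\,u\big[{\cal A}_r(mf_m-f_m')+m{\cal A}_\tau f_m\big].
$$

For $0<m<N$ the summand is a polynomial in $m$ plus a multiple of $1/m$. With $h_N=\sum_{m=1}^Nm^{-1}-1/(2N)$, the sum is

$$
\begin{aligned}
\Phi_N&=\big(2h_N+\tfrac12\partial_N\big)\big(e^{-2Nr}\chi\big)+e^{-2Nr}\psi,\\
\chi&=-\tfrac49(N^4-N^2)-\tfrac29(7N^3-N)u-\big(3N^2+\tfrac13\big)u^2,\\
\psi&=\tfrac89(N^5-N^3)r+\tfrac1{27}(214N^4-22N^2)+\tfrac1{27}(437N^3+37N)u+\tfrac76(13N^2+1)u^2 .
\end{aligned}\tag{B.7}
$$

Define ${\cal H}(s)=\sum_Nh_NN^{-s}$. The radial integration gives

$$
I(s)=\frac{\Gamma(s)}{2^s}\sum_{j=1,3}\Big[2\chi_j{\cal H}(s-j)+\tfrac12(j-s)\chi_j\,\zeta(s-j+1)+\psi_j\,\zeta(s-j)\Big], \tag{B.8}
$$

where

$$
\begin{aligned}
\chi_3&=-\frac{2s+14}9+\frac6{1-s},&\psi_3&=\frac{6s^2+113s+437}{27}-\frac{91}{3(1-s)},\\
\chi_1&=\frac{2s+2}9+\frac2{3(1-s)},&\psi_1&=\frac{37-17s-6s^2}{27}-\frac7{3(1-s)}.
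\end{aligned}
$$

At large $N$, $h_N=\ln N+\gamma_E-\frac1{12}N^{-2}+\frac1{120}N^{-4}+\dots$. We sum a finite range by parts and apply the Euler–Maclaurin formula to the tail. This gives

$$
{\cal H}(s-3)=\frac1{120s}+\frac1{288}+\frac{\gamma_E}{120}+{\cal O}(s),\qquad {\cal H}(s-1)=-\frac1{12s}+\frac18-\frac{\gamma_E}{12}+{\cal O}(s).
$$

The ${\cal O}(s)$ terms enter only through $120{\cal H}(s-3)+24{\cal H}(s-1)$. Subtracting the asymptotic form of its summand leaves the remainder

$$
R_N=(120N^3+24N)(h_N-\ln N-\gamma_E)+10N+\frac1N=-\frac{29}{105N^3}+{\cal O}(N^{-5}).
$$

Equation (B.8) then becomes

$$
\frac{27}2\,2^sI(s)=-\frac1{s^2}-\frac{19}{24s}+Z+\frac{227}{60}+\frac{11\gamma_E}{120}+\frac{\gamma_E^2}2-\frac{\pi^2}{12}+{\cal O}(s), \tag{B.9}
$$

$$
\begin{aligned}
Z={}&-120\zeta''(-3)-24\zeta''(-1)+(120\gamma_E-191)\zeta'(-3)+90\zeta'(-2)\\
&+(24\gamma_E-23)\zeta'(-1)+6\zeta'(0)+\gamma_{St}-\sum_{N\ge2}R_N\ln N .
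\end{aligned}
$$

Here $\gamma_{St}\approx-0.0728$ is the first Stieltjes constant. The series $\sum R_N\ln N$ is approximately $-0.0462$, so that $Z\approx0.294$.

We next need the subtraction in Eq. (B.4). With $h=r^2-3\tau^2$, the relevant short-distance terms are

$$
G_0\supset\frac1{4\pi^2x^2}-\frac{\pi^2T^4}{180}h,\qquad
E\supset\frac{h(\ln x^2-\frac32)+\frac92x^2}{1152\pi^2}+\frac{\pi^2T^4x^6}{518400}(96y^3-200y^2+120y-15). \tag{B.10}
$$

The quadratic term of $E$ is fixed by its differential equation and by Eq. (B.2) at $\tau=0$. The sextic term comes from the thermal images of $h\ln x^2/(1152\pi^2)$. The part of $8J\cdot\partial E$ of degree $-4$ is therefore

$$
-\frac{T^4}{1296\pi^2}\,\frac1{2\pi^2x^4}\Big[\frac{3-8y+32y^2}5\Big(\ln|x|-\frac34\Big)+\frac3{25}(10-35y-10y^2+24y^3)\Big].
$$

By Eq. (B.5), its regulated integral over the unit ball is

$$
-\frac{T^4}{1296\pi^2}\,2^{-s}\Big[-\frac1{s^2}-\frac{19}{24s}+\frac{1157}{2880}-\frac{\pi^2}{24}+{\cal O}(s)\Big].
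$$

Both poles agree with Eq. (B.9), which checks the mode sums. Taking the difference and restoring $\ell$ gives

$$
{\rm Pf}\!\int 8J\cdot\partial E=-\frac{T^4}{1296\pi^2}\Big[{\cal C}-\frac{1591}{5760}-\frac{L^2}2-\frac{29}{40}L\Big], \tag{B.11}
$$

$$
{\cal C}=Z+\frac{2261}{640}+\frac{11\gamma_E}{120}+\frac{\gamma_E^2}2-\frac{\pi^2}{24}\approx3.635 . \tag{B.12}
$$

It remains to add the factorized terms of Eq. (2.5). The anisotropic part of Eq. (A.7), combined with the pole of $c_{\mu\nu}$, has the spatial average $B^2h[\ln(x^2/\ell^2)+1]/(1152\pi^2)$. Comparison with Eq. (B.10) shows that the $B^2$ term of $\frac12c_{\mu\nu}x_\mu x_\nu$ averages to $B^2Lh/(576\pi^2)$. Using $n=T^2/12$ and $n_\perp=-\pi^2T^4/45$, the factorized terms contribute

$$
-\frac{\alpha_1+\alpha_2}{540}L+\frac{\alpha_5}{144}+\frac{\pi^2}{45}\Big(k_4+\frac{k_5}2\Big)
$$

to $C_2$. Adding one half of Eq. (B.11), divided by $T^4$, gives the first line of Eq. (4.3).

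### B.3 Order $\epsilon^{5/2}$

The nonstatic part comes from the $r^4$ term of Eq. (B.1). It requires only Eq. (B.6) with $K=N$. Its regulated integral is $\sigma_1T^3B^{5/2}/(60\pi^2)$ times

$$
\begin{aligned}
\sum_{N\ge1}\int_0^\infty\! dr\,r^{2+s}e^{-2Nr}{\cal A}_r&=\frac{\Gamma(s)(s+1)(s+3)}{6\cdot2^s}\big[(s+12)\zeta(s-1)-s\zeta(s+1)\big]\\
&=-\frac1s+\ln2+\frac{\gamma_E}2+6\zeta'(-1)-\frac{11}8+{\cal O}(s).
\end{aligned}\tag{B.13}
$$

With a cutoff $r>r_0$ instead, $-1/s$ is replaced by $\ln(2\pi Tr_0)$.

For the static part, let $W_3$ be Eq. (2.6) formed from the zero-temperature propagators with $d=3$, $M=0$ and $B=1$. The three-dimensional version of Eq. (B.3) gives

$$
4\pi r^2\langle W_3\rangle=\frac3{64\pi^3r^6}-\frac1{192\pi^3r^2}+\frac{\sigma_1}{60\pi^2r}+{\cal O}(1).
$$

Since $W_3$ decays exponentially at large distances, the limit

$$
{\cal S}=\lim_{r_0\to0}\Big[\int_{r>r_0}\!d^3x\,W_3-\frac3{320\pi^3r_0^5}+\frac1{192\pi^3r_0}+\frac{\sigma_1\ln r_0}{60\pi^2}\Big] \tag{B.14}
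$$

exists. Apart from powers of $r_0$, the static part is

$$
T^3B^{5/2}\Big[{\cal S}-\frac{\sigma_1}{60\pi^2}\ln\big(r_0\sqrt B\big)\Big].
$$

The cutoff cancels between the static and nonstatic parts and leaves $\ln\epsilon$. No subtraction of the type (B.4) arises, because $W$ has no term of degree $-4$ at this order. Adding the cross term $2\alpha_5B^2c_sn$ to one half of the integral gives the two $\epsilon^{5/2}$ terms of Eq. (4.2).

### B.4 Order $\epsilon^3$

The terms of Eq. (B.3) quadratic in $c^s_{ij}$ have the spatial average

$$
4(c^s_{ij})^2r^2\Big[\tfrac2{15}(\partial_rG_0)^2+\tfrac13(\partial G_0)^2\Big].
$$

The regulated integral of the nonstatic modes is

$$
\frac{(c^s_{ij})^2}{30\pi^2}\,2^{-s}\,\Gamma(1+s)\,\zeta(1+s)\,(s+2)(3s+10)=\frac{2(c^s_{ij})^2}{3\pi^2}\,2^{-s}\Big(\frac1s+\frac45+{\cal O}(s)\Big).
$$

The term of degree $-4$ has the angular dependence $\frac25\sin^4\theta+\sin^2\theta$. By Eq. (B.5), the subtraction is the same expression with $\frac45$ replaced by $\frac{71}{120}$. The finite part is thus

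$$
\frac{2(c^s_{ij})^2}{3\pi^2}\Big(\frac5{24}-\ln\ell\Big).
$$

To one half of this we add the factorized terms $(2\alpha_1+\alpha_2)(c^s_{ij})^2+\alpha_5B^2c_s^2$. Since $(c^s_{ij})^2=\frac38\sigma_3^2T^2B^3$, the sum is $C_3T^2B^3$. This completes the derivation of Eq. (4.2).

## References

[1] I. A. Shushpanov and A. V. Smilga, Phys. Lett. B 402 (1997) 351; N. O. Agasian and I. A. Shushpanov, Phys. Lett. B 472 (2000) 143.

[2] J. O. Andersen, arXiv:1202.2051 and arXiv:1205.6978.

[3] C. P. Hofmann, *Pion Pressure in a Magnetic Field*, arXiv:2004.01247.

[4] C. P. Hofmann, arXiv:2012.06461; Phys. Lett. B 818 (2021) 136384.

[5] P. Adhikari and I. Strümke, arXiv:2305.05427.

[6] B. B. Brandt and G. Endrődi, arXiv:2604.26715.

[7] P. Gerber and H. Leutwyler, Nucl. Phys. B 321 (1989) 387.

[8] C. P. Hofmann, arXiv:hep-ph/9706418.

[9] P. Arnold and C. Zhai, Phys. Rev. D 50 (1994) 7603.

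[10] E. Braaten and A. Nieto, Phys. Rev. D 51 (1995) 6990.

[11] J. Gasser and H. Leutwyler, Ann. Phys. 158 (1984) 142.

[12] J. Bijnens, G. Colangelo, G. Ecker, J. Gasser and M. E. Sainio, arXiv:hep-ph/9707291.

[13] J. Gasser, M. A. Ivanov and M. E. Sainio, arXiv:hep-ph/0506265.

[14] J. Gasser, M. A. Ivanov and M. E. Sainio, arXiv:hep-ph/0602234.

[15] J. Bijnens, G. Colangelo and G. Ecker, Ann. Phys. 280 (2000) 100.
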